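\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Lag}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A Short Proof of the Lagrangian Property]{A Short Proof of the Lagrangian Property of
the Discrete Isospectral and Isomonodromic Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhamay showed that interchanging the two elementary factors of a rational matrix function, with or
without a shift of the spectral variable, defines a discrete Lagrangian system, and that in rank two
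the shifted map is the difference Painlev\'e V equation. We give a short self-contained proof of these
results. The interchange is split into an exchange of poles and an exchange of zeros, which are two
instances of one identity for idempotents. This gives the Euler--Lagrange equations together with
their converse. The equation dPV is then read off from the first rows of the two products, without
expressing the Lax matrix in spectral coordinates.
\end{abstract}
\maketitle

\section{Introduction}

Moser and Veselov \cite{MV91} explained the integrability of several discrete Lagrangian systems by
identifying one time step with the interchange of two factors of a matrix polynomial. Such a step is
\emph{isospectral}. If the spectral variable is shifted in one of the factors, the step becomes an
\emph{isomonodromic} transformation of a linear difference system, in the sense of Borodin
\cite{Bor04} and Krichever \cite{Kri04}. In small rank and degree these transformations give
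difference Painlev\'e equations from Sakai's list \cite{Sak01}, see \cite{AB06}.

Krichever conjectured that both kinds of dynamics are Lagrangian. Dzhamay
\cite[Theorems 3.1 and 4.5]{Dzh08} proved this for rational matrices of any size with two poles, and
deduced that the difference Painlev\'e equation dPV has a Lagrangian form. The purpose of this note
is to prove both theorems in a simpler way. No result from the literature is used in the proofs.
We first fix the setting and compare our argument with the earlier ones.

\subsection{Discrete Lagrangian systems}
A Lagrangian on a configuration space $\mathcal{Q}$ is a function $\Lag(X,Y,t)$ of two points
$X,Y\in\mathcal{Q}$ and an integer time $t$. A sequence $Q_k$ is a critical point of the action
$\sum_k\Lag(Q_k,Q_{k+1},k)$ when it solves the \emph{discrete Euler--Lagrange equations}
\begin{equation}\label{EL}
\frac{\partial\Lag}{\partial Y}(Q_{k-1},Q_k,k-1)+\frac{\partial\Lag}{\partial X}(Q_k,Q_{k+1},k)=0 .
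\end{equation}

\subsection{Rational matrices and their factors}
Fix an invertible complex $r\times r$ matrix $A$. A dagger marks a row vector, and scalars are
identified with scalar matrices. An \emph{elementary divisor} with pole $\lambda$ and zero
$\mu\ne\lambda$ is a matrix function
\[
B(z)=A+\frac{G}{z-\lambda},\qquad \operatorname{rank}G=1,\qquad \tr(GA^{-1})=\lambda-\mu .
\]
Its determinant is $\det A\cdot(z-\mu)/(z-\lambda)$. Fix four distinct complex numbers
$z_1,z_2,\zeta_1,\zeta_2$. The symbol $B_i=A+G_i/(z-z_i)$, with or without a tilde, denotes an
elementary divisor with pole $z_i$ and zero $\zeta_i$. The phase space consists of the products
$L=B_1B_2$, and the two dynamics are
\begin{equation}\label{dyn}
L(z)=B_1(z)B_2(z)\ \longmapsto\ \tilde L(z)=
\begin{cases}
B_2(z)B_1(z)&\text{(isospectral)},\\
B_2(z+1)B_1(z)&\text{(isomonodromic)}.
\end{cases}
\end{equation}
To iterate, one factors $\tilde L$ again in the original order.

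\subsection{The re-factorization transformation and its Lagrangian}
Let $\mathcal{Q}=\mathbb{P}^{r-1}\times(\mathbb{P}^{r-1})^\dag$. To $L=B_1B_2$ we attach the point
$Q(L)=(\p,\q^\dag)\in\mathcal{Q}$, where $\p$ spans the columns of $G_1$ and $\q^\dag$ spans the
rows of $G_2$. For $X=(\x_1,\x_2^\dag)$ and $Y=(\y_1,\y_2^\dag)$, Dzhamay's Lagrangian is
\begin{equation}\label{Lag}
\begin{aligned}
\Lag(X,Y)={}&(z_2-z_1)\log(\x_2^\dag\x_1)+(z_1-\zeta_2)\log(\x_2^\dag A^{-1}\y_1)\\
&+(\zeta_2-\zeta_1)\log(\y_2^\dag A^{-2}\y_1)+(\zeta_1-z_2)\log(\y_2^\dag A^{-1}\x_1).
\end{aligned}
\end{equation}
Rescaling a vector adds a constant to $\Lag$, so \eqref{EL} makes sense on $\mathcal{Q}$. We call
the pair $(X,Y)$ \emph{regular} if the four arguments of the logarithms are non-zero. We call $L$
\emph{regular} if $\q^\dag\p\neq0$ and $\q^\dag A^{-2}\p\ne0$. These are denominators in the
equations of motion, so those equations can only be stated for regular $L$.

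The proof in \cite{Dzh08} takes residues of the relation $B_2B_1=\tilde B_1\tilde B_2$ at the two
poles and of its inverse at the two zeros. It then reconstructs each of the four factors from its
action on a vector. This argument was streamlined in \cite{Dzh09}, where $\Lag$ is presented as a
generating function, and was encoded by a cube diagram in \cite{Dzh13}. We take no residues.
Instead we pass through a third product, in which poles and zeros are paired crosswise. Labelling
each factor by its pole and its zero, the scheme is
\[
(z_2,\zeta_2)(z_1,\zeta_1)\ \xleftrightarrow{\ \text{poles}\ }\
(z_1,\zeta_2)(z_2,\zeta_1)\ \xleftrightarrow{\ \text{zeros}\ }\
(z_1,\zeta_1)(z_2,\zeta_2).
\]
Both arrows are the one-line Lemma~\ref{exchange}. The four logarithms in \eqref{Lag} correspond
to four projectors, one for each arrow and one for each middle factor. The arrows are reversible,
so the same argument proves that the re-factorization exists and that solutions of \eqref{EL} come
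from it.

The ingredients have precedents. The crosswise pairing occurs in \cite[\S2.3]{Dzh08} and
\cite[\S4]{Dzh13}. Moving eigenvalues between adjacent linear factors is a standard device, see
\cite{Ode02,Bor04}. Exchanging two pairs of parameters one pair at a time is how Derkachov
\cite{Der05} factors the quantum $R$-matrix. Our contribution here is to use this splitting to
derive \eqref{Lag}.

\subsection{Isomonodromic transformations and dPV}
For $r=2$ the isomonodromic map is dPV, as was first shown in the language of $d$-connections by
Arinkin and Borodin \cite{AB06}. In \cite{Dzh08} this is verified by computing the residues of $L$
in the spectral coordinates $(p,q)$, converting them into the two factors, and substituting the
result into \eqref{dyn}. The shorter derivation in \cite{Dzh09} uses the residues of $L$ and
$L^{-1}$ in spectral coordinates. We need none of these formulas. Up to a constant, $p$ is the
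ratio of the upper right entries of $G_1$ and $G_2$. Once this is noticed, $q$ and $\tilde q$ are
the roots of two linear equations, and dPV follows by adding them. Lax matrices kept in factored
form are also used by Ormerod and Rains \cite{OR16}, for discrete Garnier systems.

\subsection{Organization of the paper}
Section~\ref{sec:div} describes the re-factorization of two elementary divisors.
Section~\ref{sec:isosp} treats the isospectral dynamics, and Section~\ref{sec:isom} the
isomonodromic dynamics and dPV.

\section{Elementary Divisors}\label{sec:div}

\subsection{Rank-one projectors}
A matrix of rank one and trace one is a projector. If its column is $\uu$ and its row is
$\vv^\dag$, then $\vv^\dag\uu\neq0$ and the matrix equals
\[
[\uu,\vv^\dag]:=\frac{\uu\vv^\dag}{\vv^\dag\uu}
=\uu\,\frac{\partial\log(\vv^\dag\uu)}{\partial\uu}
=\frac{\partial\log(\vv^\dag\uu)}{\partial\vv^\dag}\,\vv^\dag .
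\]
Here the derivative with respect to a column is a row, and vice versa.

\subsection{Two lemmas on products}

\begin{lemma}\label{unique}
A product of two elementary divisors with prescribed poles and zeros, all four distinct, determines
its factors.
\end{lemma}
\begin{proof}
If $B'B''=C'C''$ are two such factorizations, then $(C')^{-1}B'=C''(B'')^{-1}$. Each side is
holomorphic away from the pole and the zero of its own factors, and equals $1$ at infinity. By
Liouville's theorem both sides are $1$.
\end{proof}

\begin{lemma}\label{exchange}
If $E^2=E$, $FE=(z-\lambda)E$ and $EH=(z-\mu)E$, then
\[
\bigl(F+(\lambda-\mu)E\bigr)\bigl(H-(\lambda-\mu)E\bigr)=FH .
\]
\end{lemma}
\begin{proof}
The difference of the two sides is $(\lambda-\mu)\bigl(EH-FE-(\lambda-\mu)E\bigr)=0$.
\end{proof}

\subsection{The re-factorization transformation}
We show that re-factorization is equivalent to the following equations, with the derivatives taken
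at $(X,Y)$:
\begin{equation}\label{grad}
G_1=-\x_1\frac{\partial\Lag}{\partial\x_1}A,\qquad
G_2=A\frac{\partial\Lag}{\partial\x_2^\dag}\x_2^\dag,\qquad
\tilde G_1=\y_1\frac{\partial\Lag}{\partial\y_1}A,\qquad
\tilde G_2=-A\frac{\partial\Lag}{\partial\y_2^\dag}\y_2^\dag .
\end{equation}
Put $\uu=A^{-1}\y_1$, $\vv^\dag=\y_2^\dag A^{-1}$, $P=[\x_1,\x_2^\dag]$ and $R=[\uu,\vv^\dag]$.
Carrying out the differentiation, \eqref{grad} reads
\begin{align}
G_1A^{-1}&=(z_1-z_2)P+(z_2-\zeta_1)T, &
A^{-1}G_2&=(z_2-z_1)P+(z_1-\zeta_2)S,\label{old}\\
A^{-1}\tilde G_1&=(\zeta_2-\zeta_1)R+(z_1-\zeta_2)S', &
\tilde G_2A^{-1}&=(\zeta_1-\zeta_2)R+(z_2-\zeta_1)T',\label{new}
\end{align}
where
\begin{equation}\label{ST}
S=S'=[\uu,\x_2^\dag],\qquad T=T'=[\x_1,\vv^\dag].
\end{equation}

\begin{theorem}\label{flip}
Let $B_1B_2$ and $\tilde B_1\tilde B_2$ be products with $X=Q(B_1B_2)$ and
$Y=Q(\tilde B_1\tilde B_2)$. Suppose that $\x_2^\dag\x_1\ne0$ and $\y_2^\dag A^{-2}\y_1\ne0$. Then
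$B_2B_1=\tilde B_1\tilde B_2$ if and only if $(X,Y)$ is regular and \eqref{grad} holds.
\end{theorem}

\begin{proof}
Take \eqref{old} and \eqref{new} as the \emph{definitions} of $S,T,S',T'$. We must show that
$B_2B_1=\tilde B_1\tilde B_2$ is equivalent to \eqref{ST}. All four matrices have trace one.
Moreover, $S$ has the row $\x_2^\dag$, $T$ has the column $\x_1$, $S'$ has the column $\uu$, and
$T'$ has the row $\vv^\dag$. So they are rank-one projectors, and
\[
S(1-P)=0=(1-P)T,\qquad S'R=R=RT'.
\]
Put
\[
F=z-z_1+(z_1-\zeta_2)S,\qquad H=z-z_2+(z_2-\zeta_1)T,
\]
and define $F',H'$ in the same way from $S',T'$. Apply Lemma~\ref{exchange} to $F,H$ with
$(E,\lambda,\mu)=(1-P,z_1,z_2)$, and to $F',H'$ with $(E,\lambda,\mu)=(R,\zeta_2,\zeta_1)$. By
\eqref{old} and \eqref{new}, this gives
\[
FH=(z-z_2+A^{-1}G_2)(z-z_1+G_1A^{-1}),\qquad
F'H'=(z-z_1+A^{-1}\tilde G_1)(z-z_2+\tilde G_2A^{-1}).
\]
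Multiplying by $A$ on both sides, we get
\[
B_2B_1=\frac{AF}{z-z_1}\cdot\frac{HA}{z-z_2},\qquad
\tilde B_1\tilde B_2=\frac{AF'}{z-z_1}\cdot\frac{H'A}{z-z_2}.
\]
The factors on the right are elementary divisors with pole and zero $(z_1,\zeta_2)$ and
$(z_2,\zeta_1)$. By Lemma~\ref{unique}, the two products agree exactly when $S=S'$ and $T=T'$.
Since a rank-one projector is determined by its column and its row, this is \eqref{ST}.
\end{proof}

\begin{corollary}\label{eta}
For every regular pair $(X,Y)$, equations \eqref{grad} define elementary divisors with
$B_2B_1=\tilde B_1\tilde B_2=:\eta(X,Y)$. The maps $(X,Y)\mapsto(B_1,B_2)$ and
$(X,Y)\mapsto(\tilde B_1,\tilde B_2)$ are birational. Hence $\eta$ is a birational parameterization
of the phase space, and a generic $B_2B_1$ has a unique re-factorization.
\end{corollary}
\begin{proof}
The matrices \eqref{grad} have rank one, and \eqref{old}--\eqref{new} show that they have the
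required traces, so Theorem~\ref{flip} applies. To invert the first map, read $X$ from
$(B_1,B_2)$, solve \eqref{old} for $S$ and $T$, and read $Y$ from the column of $S$ and the row of
$T$. The second map is inverted in the same way using \eqref{new}.
\end{proof}

\section{The Isospectral Case}\label{sec:isosp}

\begin{theorem}\label{isosp}
Let $L_-\mapsto L\mapsto L_+$ be two isospectral steps between regular matrices, with points
$Q_-=(\p_-,\q_-^\dag)$, $Q=(\p,\q^\dag)$ and $Q_+=(\p_+,\q_+^\dag)$. Put
\[
\mathbf{m}=(z_2-\zeta_1)\frac{A^{-1}\p_-}{\q^\dag A^{-1}\p_-}
+(\zeta_1-\zeta_2)\frac{A^{-2}\p}{\q^\dag A^{-2}\p},\qquad
\mathbf{n}^\dag=(z_1-\zeta_2)\frac{\q_-^\dag A^{-1}}{\q_-^\dag A^{-1}\p}
+(\zeta_2-\zeta_1)\frac{\q^\dag A^{-2}}{\q^\dag A^{-2}\p}.
\]
\begin{enumerate}[(i)]
\item We have $L_+=\eta(Q,Q_+)$ and
\[
L=\eta(Q_-,Q)=\Bigl(A+\frac{\p\,\mathbf{n}^\dag A}{z-z_1}\Bigr)
\Bigl(A+\frac{A\,\mathbf{m}\,\q^\dag}{z-z_2}\Bigr).
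\]
\item The equations of motion are
\begin{equation}\label{motion}
\mathbf{m}=(z_2-z_1)\frac{\p}{\q^\dag\p}+(z_1-\zeta_2)\frac{A^{-1}\p_+}{\q^\dag A^{-1}\p_+},\qquad
\mathbf{n}^\dag=(z_1-z_2)\frac{\q^\dag}{\q^\dag\p}
+(z_2-\zeta_1)\frac{\q_+^\dag A^{-1}}{\q_+^\dag A^{-1}\p}.
\end{equation}
Thus, up to scale,
\[
\p_+=A\Bigl(\mathbf{m}+(z_1-z_2)\frac{\p}{\q^\dag\p}\Bigr),\qquad
\q_+^\dag=\Bigl(\mathbf{n}^\dag+(z_2-z_1)\frac{\q^\dag}{\q^\dag\p}\Bigr)A .
\]
\item Equations \eqref{motion} are the Euler--Lagrange equations of \eqref{Lag}. Conversely, if two
regular pairs $(Q_-,Q)$ and $(Q,Q_+)$ satisfy them, then $\eta(Q_-,Q)\mapsto\eta(Q,Q_+)$ is an
isospectral step.
\end{enumerate}
\end{theorem}

\begin{proof}
At $(Q_-,Q)$ we have $\partial\Lag/\partial\y_1=\mathbf{n}^\dag$ and
$\partial\Lag/\partial\y_2^\dag=-\mathbf{m}$, so (i) is Theorem~\ref{flip}. The step
$\eta(Q_-,Q)\mapsto\eta(Q,Q_+)$ is isospectral exactly when the matrices $\tilde G_1,\tilde G_2$
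given by \eqref{grad} at $(Q_-,Q)$ equal the matrices $G_1,G_2$ given by \eqref{grad} at $(Q,Q_+)$.
After cancelling $\p$, $\q^\dag$ and $A$, this condition becomes
\[
\frac{\partial\Lag}{\partial\y_1}(Q_-,Q)=-\frac{\partial\Lag}{\partial\x_1}(Q,Q_+),\qquad
-\frac{\partial\Lag}{\partial\y_2^\dag}(Q_-,Q)=\frac{\partial\Lag}{\partial\x_2^\dag}(Q,Q_+).
\]
This is \eqref{EL}, and written out it is \eqref{motion}.
\end{proof}

\section{The Isomonodromic Case}\label{sec:isom}

From now on no two of $z_1,z_2,\zeta_1,\zeta_2$ differ by an integer. We write $z_2(t)=z_2-t$,
$\zeta_2(t)=\zeta_2-t$, $\tilde z_2=z_2-1$ and $\tilde\zeta_2=\zeta_2-1$.

\subsection{The spectral coordinates}
In this subsection $r=2$, $A=\diag(a_1,a_2)$ and $\rho_i=a_i^2$. A matrix
\[
L(z)=\diag(\rho_1,\rho_2)+\frac{K_1}{z-z_1}+\frac{K_2}{z-z_2},\qquad
\det L(z)=\rho_1\rho_2\frac{(z-\zeta_1)(z-\zeta_2)}{(z-z_1)(z-z_2)},
\]
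with residues $K_i$ of rank one has \emph{type} $\theta=(z_i;\zeta_i;\rho_i;k_i)_{i=1,2}$, where
$k_i=(K_1+K_2)_{ii}/\rho_i$. Expanding the determinant at infinity gives
$k_1+k_2=z_1+z_2-\zeta_1-\zeta_2$. Let $\widehat{\mathcal{M}}^\theta_2$ be the space of matrices of
type $\theta$ modulo conjugation by diagonal matrices. Following \cite{AB06,Dzh08}, its
\emph{spectral coordinates} are defined by
\[
L(q)_{12}=0,\qquad p=\frac{q-z_1}{q-\zeta_2}\,L(q)_{11},
\]
and birational statements refer to the chart on which they are defined.

Generic values of $(p,q)$ determine $L$ up to diagonal conjugation. Indeed, in
$(z-z_1)(z-z_2)L(z)$ the upper right entry is a multiple of $z-q$. Each diagonal entry is a
quadratic whose two leading coefficients and value at $q$ are known. The determinant then gives
the last entry.

For a product $L=B_1B_2$, write
\[
U(z)=(z-z_1)B_1(z)=\begin{bmatrix}a_1(z-\alpha_1)&b\\ *&a_2(z-\alpha_2)\end{bmatrix},\qquad
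V(z)=(z-z_2)B_2(z)=\begin{bmatrix}a_1(z-\beta_1)&c\\ *&a_2(z-\beta_2)\end{bmatrix}.
\]
Then $\det U=a_1a_2(z-z_1)(z-\zeta_1)$ and $\det V=a_1a_2(z-z_2)(z-\zeta_2)$. The coefficients of
$z$ in these determinants and in the diagonal of $UV$ give
\begin{equation}\label{lin}
\alpha_1+\alpha_2=z_1+\zeta_1,\qquad \beta_1+\beta_2=z_2+\zeta_2,\qquad
\alpha_i+\beta_i=z_1+z_2-k_i .
\end{equation}
By the relation for $k_1+k_2$, this system leaves $\beta_2$ free. If $bc\ne0$, the starred entries
are fixed by the determinants. So these products of type $\theta$ are freely parameterized by
$(\beta_2,b,c)$, and diagonal conjugation rescales $b$ and $c$ by a common factor.

\begin{lemma}\label{coords}
For a generic product of type $\theta$,
\begin{equation}\label{pq}
p=-a_1a_2\,\frac bc,\qquad q=\beta_2-\frac{\rho_1(k_2+\zeta_1-z_2)}{p-\rho_1}.
\end{equation}
In particular, every matrix of type $\theta$ with generic spectral coordinates is a product.
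\end{lemma}
\begin{proof}
For any $2\times2$ matrices $M,N$ with $N_{12}\neq0$, the upper right entry of
$(MN)\operatorname{adj}N=M\det N$ shows that
\begin{equation}\label{adj}
(MN)_{12}=0\quad\Longrightarrow\quad (MN)_{11}=-\frac{M_{12}}{N_{12}}\det N .
\end{equation}
With $M=U(q)$ and $N=V(q)$, this is the formula for $p$. The equation $(UV)_{12}(q)=0$ now reads
$\rho_1(q-\alpha_1)=p(q-\beta_2)$, and $\beta_2-\alpha_1=z_2-\zeta_1-k_2$ by \eqref{lin}. This
gives $q$. Finally, \eqref{pq} can be solved for $b/c$ and $\beta_2$.
\end{proof}

\subsection{The isomonodromic Lagrangian and dPV}
Let $\Lag(X,Y,t)$ be \eqref{Lag} with $z_2,\zeta_2$ replaced by $z_2(t),\zeta_2(t)$, and let
$\eta_t$ be the corresponding parameterization. We index an isomonodromic trajectory so that $L_k$
has poles $z_1,z_2(k)$ and zeros $\zeta_1,\zeta_2(k)$, and we put $Q_{k+1}=Q(L_k)$.

\begin{theorem}\label{isom}
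Consider the transformation $L(z)=B_1(z)B_2(z)\mapsto\tilde L(z)=B_2(z+1)B_1(z)$.
\begin{enumerate}[(i)]
\item For any $r$, a trajectory of regular matrices satisfies $L_k=\eta_k(Q_k,Q_{k+1})$, and the
points $Q_k$ solve \eqref{EL} with the Lagrangian $\Lag(X,Y,t)$. Conversely, every solution of
\eqref{EL} with regular consecutive pairs arises in this way.
\item For $r=2$ and diagonal $A$, the transformation defines a birational map
$\widehat{\mathcal{M}}^\theta_2\dashrightarrow\widehat{\mathcal{M}}^{\tilde\theta}_2$, where
$\tilde\theta$ is $\theta$ with $z_2,\zeta_2$ replaced by $\tilde z_2,\tilde\zeta_2$. In spectral
coordinates this map is dPV:
\begin{align}
q+\tilde q&=z_2+\tilde\zeta_2-\frac{\rho_1(k_2+\zeta_1-z_2)}{p-\rho_1}
+\frac{\rho_2(k_2+\tilde\zeta_2-z_1)}{p-\rho_2},\label{dPVq}\\
p\tilde p&=\rho_1\rho_2\,\frac{(\tilde q-\zeta_1)(\tilde q-z_1)}
{(\tilde q-\tilde\zeta_2)(\tilde q-\tilde z_2)}.\label{dPVp}
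\end{align}
Generic orbits of dPV lift to solutions of \eqref{EL}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The shift $z\mapsto z+1$ lowers the pole and the zero of $B_2$ by one and leaves $G_2$
unchanged. So the step $L_{k-1}\mapsto L_k$ is a re-factorization with parameters
$z_2(k),\zeta_2(k)$, and Theorem~\ref{flip} gives $L_k=\eta_k(Q_k,Q_{k+1})$. Two such matrices are
consecutive exactly when $\tilde G_1,\tilde G_2$ given by \eqref{grad} at $(Q_{k-1},Q_k,k-1)$ equal
$G_1,G_2$ given by \eqref{grad} at $(Q_k,Q_{k+1},k)$. Cancelling the common factors, as in
Theorem~\ref{isosp}, turns this into \eqref{EL}.

(ii) We have $(z-z_1)(z-\tilde z_2)\tilde L(z)=V(z+1)U(z)$. The shift lowers both $\beta_i$ and
$z_2$ by one, so the $k_i$ in \eqref{lin} are unchanged and $\tilde L$ has type $\tilde\theta$.
Since $p=-a_1a_2b/c$, the equation $\tilde L(\tilde q)_{12}=0$ reads
$\rho_2(\tilde q-\alpha_2)=p(\tilde q+1-\beta_1)$. By \eqref{lin},
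$\beta_1-1-\alpha_2=k_2+\tilde\zeta_2-z_1$. Hence
\[
\tilde q=\beta_1-1+\frac{\rho_2(k_2+\tilde\zeta_2-z_1)}{p-\rho_2}.
\]
Adding the formula \eqref{pq} for $q$ and using $\beta_1+\beta_2-1=z_2+\tilde\zeta_2$ gives
\eqref{dPVq}. Next, \eqref{adj} with $M=V(\tilde q+1)$ and $N=U(\tilde q)$ gives
\[
\tilde L(\tilde q)_{11}=-a_1a_2\,\frac cb\cdot\frac{\tilde q-\zeta_1}{\tilde q-\tilde z_2}
=\frac{\rho_1\rho_2}{p}\cdot\frac{\tilde q-\zeta_1}{\tilde q-\tilde z_2},
\]
which is \eqref{dPVp}. The map is birational, because \eqref{dPVp} can be solved for $p$ and then
\eqref{dPVq} for $q$. By Lemma~\ref{coords}, a generic $\tilde L$ is therefore again a product.

It remains to see that a generic product of type $\theta$ is regular, so that (i) applies. Take for
$\p$ the second column of $U(z_1)$ and for $\q^\dag$ the first row of $V(z_2)$. Then
\[
\q^\dag A^{-j}\p=a_1^{1-j}(z_2-\beta_1)\,b+a_2^{1-j}(z_1-\alpha_2)\,c\qquad(j=0,2),
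\]
and neither expression vanishes identically in $(\beta_2,b,c)$.
\end{proof}

\end{document}
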